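# Einstein gravity limits of Horndeski theories: exact conditions and convergence of solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar-tensor theories are expected to pass local tests of gravity through limits in which nonlinear scalar interactions dominate and Einstein's equations re-emerge. The existing test for such limits assumes power-law couplings without cancellations, and it concerns the equations rather than their solutions. We remove both restrictions. First, a family of Horndeski theories with arbitrary smooth functions has an Einstein limit if and only if four explicit combinations of these functions tend to their Einstein–Hilbert values. For power laws this gives finitely many linear inequalities, which correct the existing test in both directions. Second, we prove that the limit is attained by exact solutions. Every solution of the limit equations that satisfies a hyperbolicity condition is a smooth limit of solutions of the full theory, on a bounded region and for any finite time. The metric converges at an optimal rate. No symmetry, weak-field or weak-coupling assumption is made. We apply the result to galileon and k-mouflage models, including relativistic stars.

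## 1 Introduction

The accelerated expansion of the Universe [1] has motivated many extensions of General Relativity (GR). Those with one extra scalar field and second-order field equations are described by the Horndeski action [2, 3]. Since Solar System experiments agree closely with GR [4], a scalar that matters in cosmology must be hidden locally. The Vainshtein [5], k-mouflage [6] and chameleon [7] mechanisms achieve this through nonlinear terms in the scalar field equation.

McManus, Lombriser and Peñarrubia [8] introduced a scaling method to decide which actions have this property. They scale the scalar perturbation by a power $\alpha^q$ of a coupling constant and ask whether the metric equation becomes Einstein's in a limit of $\alpha$. For power-law Horndeski functions, and assuming that certain terms do not cancel, they obtain inequalities for $q$. The method has since been used for post-Newtonian expansions [9], nonlinear cosmology [10] and reconstructed dark energy models [11]. More recently, Sirera et al. [12] classified the screening operators of luminal Horndeski theories at second order in perturbations.

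These analyses give no necessary and sufficient condition for the general action. They also do not show that the full theory has solutions close to those of the limit equations. This second point is delicate. The limiting scalar equation contains second derivatives of the metric, while the limiting metric equation does not contain the scalar. Such a triangular system need not be strongly hyperbolic, and a small perturbation can give it complex characteristics.

The available rigorous results do not cover this situation. Kovács and Reall [13] proved local well-posedness of Horndeski theories at weak coupling (see also [14]). There the higher-derivative terms are small compared with the two-derivative terms, whereas in a screened region they dominate the scalar equation. LeFloch and Ma [15] have established a GR limit for $f(R)$ gravity, which has no derivative self-interactions.

In this paper we address both questions. Theorem 1 gives necessary and sufficient conditions for an Einstein limit of the field equations. Theorem 2 shows that exact solutions converge, with an optimal rate, under a condition on the effective metric of the limiting scalar equation. To our knowledge it is the first such result for derivative screening in general Horndeski theories. Its proof adapts the gauge and symmetriser of [13], and it normalises the metric perturbation as in the decoupling limit of [16]. The condition on the effective metric is a coordinate form of the cone criterion of Babichev et al. [17].

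Section 2 collects the properties of the Horndeski action that we need. Section 3 treats limits of the equations, and section 4 treats limits of the solutions. We conclude in section 5. The appendices contain a stability estimate and the construction of initial data.

## 2 Horndeski gravity

We use signature $(-,+,+,+)$ and units $M_p=1$. Write $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=-\frac12\phi_\mu\phi^\mu$. The action is $\frac12\int\sqrt{-g}\,L+S_m$, with minimally coupled matter and

$$
\begin{aligned}
L={}&G_2-G_3\Box\phi+G_4R+G_{4X}\left[(\Box\phi)^2-(\phi_{\mu\nu})^2\right]\\
&+G_5G^{\mu\nu}\phi_{\mu\nu}-\tfrac16G_{5X}\left[(\Box\phi)^3-3\Box\phi\,(\phi_{\mu\nu})^2+2(\phi_{\mu\nu})^3\right].
\end{aligned}\tag{2.1}
$$

The $G_i$ are smooth functions of $(\phi,X)$. With $\simeq$ denoting equality up to a total derivative, define

$$
\delta(\sqrt{-g}\,L)\simeq\sqrt{-g}\left(-\mathcal G^{\mu\nu}[L]\,\delta g_{\mu\nu}+\mathcal D[L]\,\delta\phi\right).\tag{2.2}
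$$

The field equations are $\mathcal G^{\mu\nu}=T^{\mu\nu}$ and $\mathcal D=0$. Both expressions contain at most second derivatives of the fields, and both are linear in the $G_i$ and finitely many of their derivatives [3]. Diffeomorphism invariance gives

$$
2\nabla_\mu\mathcal G^{\mu\nu}+\mathcal D\,\phi^\nu=0.\tag{2.3}
$$

Linearise $(-\mathcal G^{\mu\nu},\mathcal D)$, keep the second derivatives and replace $\partial_\mu$ by $\xi_\mu$. This defines the principal symbol $P_L(\xi)$, an $11\times11$ matrix acting on $(\delta g_{\mu\nu},\delta\phi)$. With $J(\xi)\zeta=(2\xi_{(\mu}\zeta_{\nu)},0)$, it satisfies [13, 18]

$$
P_L^T=P_L,\qquad P_LJ=0.\tag{2.4}
$$

The first relation expresses the symmetry of the second variation. The second then follows from the cancellation of third derivatives in (2.3).

The functions $G_i$ are known to be redundant [3, 19]. For any $f_1(\phi)$ and $f_2(\phi)$, the choice

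$$
(G_2,G_3,G_4,G_5)=\left(2Xf_1'+2X^2f_2''',\ f_1+3Xf_2'',\ Xf_2',\ f_2\right)\tag{2.5}
$$

makes $L$ the divergence of

$$
-f_1\phi^\mu+f_2G^{\mu\nu}\phi_\nu+f_2'(\Box\phi\,\phi^\mu-\phi^{\mu\nu}\phi_\nu)-Xf_2''\phi^\mu .
$$

Adding (2.5) leaves the following combinations unchanged, so we call them the invariants:

$$
\begin{aligned}
I_2&=G_2-2XG_{3\phi}+4XG_{4\phi\phi},& I_3&=G_{3X}-3G_{4\phi X},\\
I_4&=G_4-XG_{5\phi},& I_5&=G_{5X}.
\end{aligned}\tag{2.6}
$$

On a rectangle in the $(\phi,X)$ plane we can use (2.5) to make $G_5$ and $G_3$ vanish at a chosen value $X_*$. Then

$$
\begin{aligned}
G_5&=\int_{X_*}^XI_5\,dX,& G_4&=I_4+XG_{5\phi},\\
G_3&=\int_{X_*}^X(I_3+3G_{4\phi X})\,dX,& G_2&=I_2+2XG_{3\phi}-4XG_{4\phi\phi}.
\end{aligned}\tag{2.7}
$$

Thus the invariants determine the field equations, linearly and continuously.

## 3 Einstein limits of the field equations

We derive the exact conditions in section 3.1, specialise them to power laws in section 3.2 and give examples in section 3.3. We always take $\alpha\to\infty$, since the opposite limit follows from replacing $\alpha$ by $1/\alpha$. *Smooth convergence* means uniform convergence of all derivatives on compact sets.

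### 3.1 Exact conditions

Let the $G_i$ depend arbitrarily on $\alpha$, and set

$$
\phi=\phi_0+\sigma\psi,\qquad Y=-\tfrac12\psi_\mu\psi^\mu .
$$

The constants $\phi_0$ and $\sigma\ne0$ may also depend on $\alpha$. The result is a Horndeski Lagrangian $L_\alpha$ for $\psi$, with functions $(G_2,\sigma G_3,G_4,\sigma G_5)$ and invariants

$$
\tilde I_i(\psi,Y)=\sigma^{s_i}I_i(\phi_0+\sigma\psi,\sigma^2Y),\qquad (s_2,s_3,s_4,s_5)=(0,3,0,3).\tag{3.1}
$$

Let $\Omega$ be an open rectangle in the $(\psi,Y)$ plane. We say that the family has an *Einstein limit* on $\Omega$ if, for constants $\kappa>0$ and $\Lambda$,

$$
\mathcal G^{\mu\nu}[L_\alpha]\to\kappa G^{\mu\nu}+\Lambda g^{\mu\nu}.\tag{3.2}
$$

Both sides are regarded as functions of the fields and their derivatives, and the convergence is smooth wherever $(\psi,Y)\in\Omega$.

By (2.7), it is sufficient that the invariants converge to those of $\kappa R-2\Lambda$. To prove necessity, we show that the invariants of any Lagrangian (2.1) can be read off from its metric equation.

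Take $\phi=\phi(z)$ and $ds^2=-s\,dz^2+a(z)^2d\Sigma_k^2$. Here $s=\pm1$, and $d\Sigma_k^2$ has constant curvature $k$ and the signature that makes the metric Lorentzian. Then $X=s\dot\phi^2/2$, so both signs of $X$ are covered. Define

$$
\lambda=-s\ddot\phi,\qquad \mu=-s\dot\phi\,\frac{\dot a}{a},\qquad A=s\frac{\ddot a}{a},\qquad B=\frac{k+s\dot a^2}{a^2}.
$$

The Hessian of $\phi$ has eigenvalues $(\lambda,\mu,\mu,\mu)$, and

$$
\begin{aligned}
L={}&G_2-G_3(\lambda+3\mu)+6G_4(A+B)+6G_{4X}(\lambda\mu+\mu^2)\\
&-3G_5[B\lambda+(2A+B)\mu]-G_{5X}(3\lambda\mu^2+\mu^3).
\end{aligned}
$$

Put $a=1+\delta a$ and work to first order. For any $F(\phi,X)$, integration by parts gives

$$
FA\simeq(F_\phi-\lambda F_X)\mu,\qquad F\mu\simeq[2X(F_\phi-\lambda F_X)-\lambda F]\,\delta a .
$$

By the first relation, the linear part of $a^3L/3$ is

$$
[G_2-\lambda G_3+k(2G_4-\lambda G_5)]\,\delta a+(2G_{4\phi}-G_3-kG_5)\,\mu .
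$$

By symmetry, the total derivative in (2.2) is a derivative with respect to $z$. The second relation therefore gives the trace of $\mathcal G$ over the three transverse directions at $a=1$:

$$
-\tfrac23\mathcal G^i{}_i=I_2+2kI_4+2k\lambda XI_5+2\lambda\left[XI_3-(I_4-XI_{4X}-X^2I_{5\phi})_\phi\right].\tag{3.3}
$$

Apply (3.3) to $L_\alpha$. If (3.2) holds, this expression tends to $-2\Lambda+2k\kappa$. The values of $k$ and $\lambda$ are arbitrary, so the coefficients of $1$, $k$, $k\lambda$ and $\lambda$ converge separately. In this order they give

$$
\tilde I_2\to-2\Lambda,\qquad \tilde I_4\to\kappa,\qquad Y\tilde I_5\to0,\qquad Y\tilde I_3\to0 .
$$

No difficulty arises at $Y=0$. Both division by $Y$ and the derivative $\partial_Y$ involve only division by $\dot\psi$ of functions that vanish at $\dot\psi=0$. This preserves smooth convergence, because $F(x)/x=\int_0^1F'(\theta x)\,d\theta$ when $F(0)=0$. We have proved the following.

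**Theorem 1.** *A family of Horndeski theories has the Einstein limit (3.2) on $\Omega$ if and only if*

$$
(\tilde I_2,\tilde I_3,\tilde I_4,\tilde I_5)\to(-2\Lambda,\,0,\,\kappa,\,0)\quad\text{smoothly on }\Omega.\tag{3.4}
$$

### 3.2 Power-law expansion of the $G_i$ functions

Now let each $G_i$ be a finite combination of terms $\alpha^pX^m\prod_j(\phi-\phi_j)^{r_j}$ with real exponents, as in [8]. Fix $\phi_0$, take $\sigma=\alpha^q$ with $q<0$, and choose $\Omega$ so that the powers are smooth.

In each invariant, expand the factors with $\phi_j\neq\phi_0$ in their convergent Taylor series about $\phi_0$ and collect equal monomials. Denote the constant terms of $I_4$ and $I_2$ by $\kappa_\alpha$ and $-2\Lambda_\alpha$. If nothing else remains, the theory is GR. Otherwise each remaining monomial $\alpha^pX^m(\phi-\phi_0)^r$ of $I_i$ contributes to $\tilde I_i$ the term

$$
\alpha^{p+qN}\,Y^m\psi^r,\qquad N=2m+r+s_i .
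$$

Only finitely many $p$ occur. For each of them the values of $N$ are discrete and bounded below, and the smallest dominates. Let $\mathcal N$ be the finite set of these dominant pairs $(N,p)$.

The monomials with the largest value of $p+qN$ cannot cancel. Indeed, two of them in the same invariant with equal $(m,r)$ have equal $N$, hence equal $p$, and have already been collected. Theorem 1 therefore gives:

**Corollary.** *There is an Einstein limit if and only if $\kappa_\alpha\to\kappa>0$, $\Lambda_\alpha$ converges, and*

$$
p+qN<0\quad\text{for all }(N,p)\in\mathcal N.\tag{3.5}
$$

When this holds, (2.7) shows that

$$
L_\alpha\simeq\kappa_\alpha R-2\Lambda_\alpha+\epsilon\,\ell_\alpha,\qquad \epsilon=\alpha^{\max_{\mathcal N}(p+qN)}\to0.\tag{3.6}
$$

The Horndeski functions of $\ell_\alpha$ converge smoothly to those of a Lagrangian $\ell$, whose invariants consist of the monomials attaining the maximum. The scalar equation, divided by $\epsilon$, thus has the finite limit $\mathcal D[\ell]=0$.

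This limit is never an identity. If it were, symmetry of the second variation would make $\mathcal G[\ell]$ independent of $\psi$. Equation (3.3) would then leave only the constant terms that we have removed.

### 3.3 Examples

All the models below have $G_4=\phi$, and we set $\phi_0=1$. The resulting pair $(1,0)$ represents the term $\psi R$, which sources the scalar by the trace of $T^{\mu\nu}$.

The cubic galileon of [8] has $G_2=2\omega X/\phi$ and $G_3=\alpha X/4\phi^3$. Then $\mathcal N=\{(1,0),(3,1)\}$, and there is an Einstein limit exactly for $q<-1/3$. At $q=-1/2$ both terms survive:

$$
\epsilon=\alpha^{-1/2},\qquad \ell=\psi R-\tfrac14Y\Box\psi,\qquad \ell_\alpha-\ell=O(\epsilon).\tag{3.7}
$$

For the chameleon model $G_2=2\omega X/\phi-\alpha^{-1}(\phi-1)^n$ with $0<n<1$, we find $\mathcal N=\{(1,0),(n,-1)\}$. The two terms balance at $q=-1/(1-n)$. Both results agree with [8].

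Terms with $N<0$ bound $q$ from the opposite side, and here the two tests differ. The model $G_3=\alpha^{-1}\phi X^{-2}$ is presented in [8], with the inverse coupling, as having no Einstein limit. However, $\mathcal N=\{(1,0),(-3,-1)\}$, so it has one on $Y\ne0$ for $-1/3<q<0$. At $q=-1/4$ the limit is sourced by matter, with $\ell=\psi R-Y^{-2}\Box\psi$.

Conversely, add $X^{-1}$ to the function $G_2$ of the cubic galileon. This only adds the value $0$ to the sets whose minima enter the inequalities of [8], so those still hold at $q=-1/2$. But the new pair $(-2,0)$ violates (3.5) for every $q<0$.

## 4 Einstein limits of the solutions

We state the assumptions in section 4.1, establish hyperbolicity uniformly in $\alpha$ in section 4.2 and construct the solutions in section 4.3. Section 4.4 collects the result, and section 4.5 applies it.

### 4.1 Limit equations

Consider any family

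$$
L_\alpha\simeq\kappa R-2\Lambda+\epsilon\,\ell_\alpha,\qquad \kappa>0,\quad\epsilon\to0^+,\tag{4.1}
$$

where the Horndeski functions of $\ell_\alpha$ converge smoothly on $\Omega$ to those of $\ell$. They need not be power laws, and $\ell$ need not contain a canonical kinetic term.

Matter is described by variables $w$, with a smooth stress-energy tensor $T^{\mu\nu}(g,w)$ and equations

$$
\mathcal W[g,w]\equiv a^\mu(g,w)\,\partial_\mu w-b(g,\partial g,w)=0.
$$

We assume that the matrices $a^\mu$ are symmetric, that $a^0$ is positive definite, and that $\mathcal W=0$ implies $\nabla_\mu T^{\mu\nu}=0$ for every metric. This includes vacuum, and perfect fluids with $\rho+p>0$ and a positive subluminal sound speed [20].

The limit equations are

$$
\kappa G^{\mu\nu}+\Lambda g^{\mu\nu}=T^{\mu\nu},\qquad \mathcal W=0,\qquad \mathcal D[\ell]=0.\tag{4.2}
$$

Let $(g_0,w_0,\psi_0)$ be a smooth solution, with $(\psi_0,Y_0)\in\Omega$, on a neighbourhood of $\mathcal C=[0,t_*]\times\bar\Sigma$. Here $\Sigma\subset\mathbb R^3$ is bounded and open, and $t_*$ is any finite time. On this solution define the effective metric

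$$
Z^{\mu\nu}=\frac{\partial\mathcal D[\ell]}{\partial\psi_{\mu\nu}} .
$$

For a canonical scalar, $\ell=Y$, it equals $g^{\mu\nu}$. Our hyperbolicity condition is that on $\mathcal C$

$$
g_0^{00}<0,\qquad Z^{00}<0,\qquad g_0^{ij}\ \text{and}\ Z^{ij}\ \text{are positive definite.}\tag{H}
$$

In words, the scalar is not a ghost, and for both metrics the slices are spacelike and $\partial_t$ is timelike. The two cones may differ by any amount, and they may cross.

Fix bounded smooth open sets $\Sigma\Subset\Sigma_1\Subset\Sigma_2\Subset\Sigma_3\Subset\Sigma_4$ such that these assumptions hold over $\bar\Sigma_4$, and place them in a large torus $\mathbb T^3$. Outside $\Sigma_3$, extend $g_0^{\mu\nu}$ and $Z^{\mu\nu}$ by interpolating to the Minkowski metric. This preserves (H), which is a convex condition.

We write $\|f\|\lesssim\|f'\|$ if, for large $\alpha$, each $C^m$ norm of $f$ is bounded by a constant times some $C^{m'}$ norm of $f'$. The constant is independent of $\alpha$.

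### 4.2 Hyperbolicity in the screened regime

We use the modified harmonic gauge of [13] with two constant auxiliary metrics,

$$
\hat g^{\mu\nu}=\mathrm{diag}(-1,c^2,c^2,c^2),\qquad \tilde g^{\mu\nu}=\mathrm{diag}(-1,4c^2,4c^2,4c^2).
$$

Write $\xi=(\tau,\mathbf k)$ and $Z(\xi)=Z^{\mu\nu}\xi_\mu\xi_\nu$, and similarly for the other metrics. By (H), for $|\mathbf k|=1$ each of $g_0(\xi)$ and $Z(\xi)$ has one positive and one negative root $\tau$. Choose $c>0$ so small that all these roots satisfy $|\tau|>3c$, and that

$$
c\,t_*<\mathrm{dist}(\Sigma,\partial\Sigma_1).\tag{4.3}
$$

Define

$$
(\tilde F(\xi)h)_\nu=\tilde g^{\rho\sigma}\left(\xi_\rho h_{\sigma\nu}-\tfrac12\xi_\nu h_{\rho\sigma}\right).
$$

Define $\hat F$ and $F$ in the same way with $\hat g$ and $g_0$. These matrices act as zero on the scalar component, and they satisfy $\tilde FJ=\tilde g(\xi)\mathbb 1$ and $\hat FJ=\hat g(\xi)\mathbb 1$.

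Let $P_E$ be the symbol of $-G^{\mu\nu}$. On $g_0$, the tensor $P_Eh$ is the trace reverse of $\frac12[g_0(\xi)h-JFh]$. Our reference symbol is

$$
P_0=\mathrm{diag}\left(\kappa P_E[g_0],\,Z(\xi)\right)+\hat F^T\tilde F .
$$

Let $\mathcal Q$ be the finite-dimensional vector space of real quadratic symbols $Q(\xi)$ that obey (2.4). It does not depend on the metric. For $Q\in\mathcal Q$ and $|\mathbf k|=1$, write

$$
P=P_0+Q=A\tau^2+B\tau+C,\qquad M=\begin{pmatrix}0&\mathbb 1\\-A^{-1}C&-A^{-1}B\end{pmatrix}.
$$

We now construct a symmetriser of $M$ for small $Q$.

*The spectrum at $Q=0$.* Suppose that $P_0y=0$ at a real or complex $\xi$ where none of the four quadratic forms vanishes. Applying $J^T$ gives $\hat g(\xi)\tilde Fy=0$, so $\tilde Fy=0$. The formula for $P_E$ then gives $y=J\zeta$, and $\tilde Fy=0$ forces $\zeta=0$. Hence $A$ and $C$ are invertible, and every eigenvalue of $M$ is a root of one of the four forms.

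At a root of $\tilde g$ we have $PJ=0$, and at a root of $\hat g$ we have $J^TP=0$. Thus each of $\pm c$ and $\pm2c$ has at least four independent eigenvectors. This holds for all small $Q$.

At a root of $g_0$, let $e_1,e_2$ be orthonormal trace-free symmetric tensors on the spacelike plane orthogonal to $dt$ and $\xi$. Then $e_a-J\tilde Fe_a/\tilde g(\xi)$ lies in the kernel of $P_0$. The scalar block has one eigenvector at each root of $Z$.

These are all 22 eigenvectors. The spectrum thus consists of six separated groups: the four fourfold eigenvalues $\pm c,\pm2c$, three eigenvalues above $3c$, and three below $-3c$.

*Small $Q$.* The groups remain separated, and their spectral projections are smooth. On each of the first four spectral subspaces, $M$ is still a real multiple of the identity, by the eigenvector count above. Call the other two subspaces $V_\pm$.

Identify a vector of $\mathbb C^{22}$ with the data $(y,Dy)$ at $s=0$ of a solution of

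$$
P(D,\mathbf k)\,y(s)=0,\qquad D=-i\,d/ds .
$$

Then $M$ acts as $D$. Applying $J(D)^T$ gives $(c^2-D^2)\tilde F(D)y=0$. The operator $c^2-D^2$ maps $V_\pm$ onto itself, so $\tilde F(D)y=0$ on $V_\pm$. Hence $P_\star(D)y=0$ there, where

$$
P_\star=P-\hat F^T\tilde F=A_\star\tau^2+B_\star\tau+C_\star
$$

is real and symmetric. On $V_\pm$ consider the Hermitian form

$$
\beta(y,y')=\left[y^\dagger B_\star y'+y^\dagger A_\star Dy'+(Dy)^\dagger A_\star y'\right]_{s=0}.
$$

The equation $P_\star(D)y'=0$ gives $\beta(y,Dy')=(Dy)^\dagger A_\star Dy'-y^\dagger C_\star y'$. This is again Hermitian, so $M$ is symmetric with respect to $\beta$.

It remains to show that $\beta$ is definite. At $Q=0$ it does not couple the metric and scalar blocks, and on an eigenspace it equals $y^\dagger(\partial_\tau P_\star)y'$. Terms in the range of $J$ drop out, because $(\partial_\tau P_\star)J=-P_\star\partial_\tau J$. Moreover, $P_Ee_a=\frac12g_0(\xi)e_a$ for every $\tau$. In the basis of eigenvectors found above, therefore,

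$$
\beta=\mathrm{diag}\left(\tfrac\kappa2\,\partial_\tau g_0,\ \tfrac\kappa2\,\partial_\tau g_0,\ \partial_\tau Z\right),\tag{4.4}
$$

with each derivative evaluated at the corresponding root. By (H), all entries are negative on $V_+$ and positive on $V_-$. By compactness, $\mp\beta$ stays positive definite on $V_\pm$ for small $Q$.

Declare the six spectral subspaces orthogonal. Use $\mp\beta$ on $V_\pm$ and the standard Hermitian product on the others. This yields:

**Lemma 1.** *For all sufficiently small $Q\in\mathcal Q$, the matrices $A$ and $M$ are invertible. There is a positive definite Hermitian matrix $S$, smooth in $(t,x,\mathbf k,Q)$, such that $SM$ is Hermitian.*

In appendix A we deduce the following stability estimate.

**Lemma 2.** *On $[0,t_*]\times\mathbb T^3$ consider the systems*

$$
\mathcal F_\alpha(t,x,u,\partial u,\partial^2u,v)=0,\qquad a_\alpha^\mu(t,x,u,v)\,\partial_\mu v=b_\alpha(t,x,u,\partial u,v).
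$$

*Suppose that the coefficient functions are defined for small values of the unknowns and their derivatives, and converge smoothly as $\alpha\to\infty$. Assume that:*

1. *the $a_\alpha^\mu$ are symmetric and $a_\alpha^0$ is uniformly positive definite;*
2. *the principal symbol of $\mathcal F_\alpha$ is $P_0+Q$ with $Q\in\mathcal Q$, and $Q\to0$ at $u=v=0$;*
3. *the initial data and the residual $r_\alpha=(\mathcal F_\alpha,b_\alpha)|_{u=v=0}$ tend smoothly to zero.*

*Then, for large $\alpha$, there is a unique small smooth solution on $[0,t_*]$, and*

$$
\|(u,v)\|\lesssim\|\text{data}\|+\|r_\alpha\| .
$$

Both lemmas hold, with the same proofs, for the metric and matter alone and for the scalar alone.

Lemma 2 also applies to a system given only over an open subset of the torus. Take a cutoff $0\le\chi(x)\le1$ supported there, multiply the data by $\chi$, and solve

$$
\chi\mathcal F_\alpha+(1-\chi)P_0(\partial)u=0,\qquad \chi(a_\alpha^\mu\partial_\mu v-b_\alpha)+(1-\chi)\partial_tv=0.\tag{4.5}
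$$

This replaces $Q$ by $\chi Q\in\mathcal Q$, so the hypotheses are preserved. The original equations hold where $\chi=1$.

### 4.3 Construction of the solutions

Set $H=\tilde F(\partial)(g-g_0)$ and

$$
\mathcal R^{\mu\nu}[g,w]=T^{\mu\nu}-\kappa G^{\mu\nu}-\Lambda g^{\mu\nu}+\left(\hat F(\partial)^TH\right)^{\mu\nu}.
$$

The reduced equations

$$
\mathcal R[g,w]=\epsilon\,\mathcal G[\ell_\alpha],\qquad \mathcal D[\ell_\alpha]=0,\qquad \mathcal W[g,w]=0\tag{4.6}
$$

are the full Horndeski equations when $H=0$.

Initial data consist of the spatial metric, the extrinsic curvature, $w$, $\psi$ and $\partial_t\psi$. We take the initial lapse and shift to be those of $g_0$. The constraints are the $0\nu$ components of the metric equation, and they involve only these data (appendix B).

Suppose that we are given data on $\Sigma_3$ which satisfy the constraints and converge smoothly to those of $(g_0,w_0,\psi_0)$. Let $d$ be the difference in the metric and matter data, and $d_\psi$ the difference in the scalar data. We have $H_0=-\frac12\partial_tg_{00}+\dots$ and $H_i=-\partial_tg_{0i}+\dots$, so we can choose $\partial_tg_{0\mu}$ to make $H=0$ initially.

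*Step 1: an intermediate metric.* Apply Lemma 2, without the scalar, to the equations $\mathcal R[\bar g,\bar w]=0$ and $\mathcal W[\bar g,\bar w]=0$ with these data. The unknowns are $\bar g-g_0$ and $\bar w-w_0$. The residual vanishes, and $Q=\kappa(P_E[\bar g]-P_E[g_0])$. With a cutoff supported in $\Sigma_3$, we obtain a solution over $\Sigma_2$ such that

$$
\|(\bar g-g_0,\bar w-w_0)\|\lesssim\|d\|.\tag{4.7}
$$

*Step 2: the coupled system.* Put $\eta=\sqrt\epsilon$ and

$$
g=\bar g+\eta h,\qquad w=\bar w+\eta v,\qquad \psi=\psi_0+\varphi .
$$

The data of $h$ and $v$ vanish. Write (4.6) as

$$
\eta^{-1}\mathcal R[g,w]-\eta\,\mathcal G[\ell_\alpha]=0,\qquad \mathcal D[\ell_\alpha]=0,\qquad \eta^{-1}\mathcal W[g,w]=0.\tag{4.8}
$$

Both $\mathcal R$ and $\mathcal W$ vanish at $(\bar g,\bar w)$. Taylor's formula and (4.7) therefore show that the coefficient functions of (4.8) converge smoothly. The residual tends to zero because $\mathcal D[\ell](g_0,\psi_0)=0$.

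Let $P_{gg}$, $P_{g\psi}$ and $P_{\psi\psi}$ be the blocks of $P_{\ell_\alpha}$. The symbol of (4.8) with respect to $u=(h,\varphi)$ is $P_0+Q$, where

$$
Q=\begin{pmatrix}\kappa(P_E[g]-P_E[g_0])+\eta^2P_{gg}&\eta P_{g\psi}\\ \eta P_{g\psi}^T&P_{\psi\psi}-Z(\xi)\end{pmatrix}.\tag{4.9}
$$

Scaling by $\sqrt\epsilon$ has made the mixing both symmetric and small. By (2.4), $Q$ belongs to $\mathcal Q$, and it tends to zero at $u=0$. Lemma 2, with a cutoff supported in $\Sigma_2$, gives a solution of (4.6) over $\Sigma_1$ with $(h,v,\varphi)\to0$ smoothly.

*Step 3: the rate.* On this solution, $\chi\mathcal G[\ell_\alpha]$ is bounded in every $C^m$. Regard it as a prescribed source in the cut-off equations for $(h,v)$. Their residual is then $O(\eta)$, so Lemma 2 gives $\|(h,v)\|\lesssim\eta$. Together with (4.7),

$$
\|(g-g_0,w-w_0)\|\lesssim\epsilon+\|d\|.\tag{4.10}
$$

Next regard $g$ as prescribed in the cut-off scalar equation. Its residual is $\chi\mathcal D[\ell_\alpha](g,\psi_0)$, so

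$$
\|\psi-\psi_0\|\lesssim\epsilon+\|d\|+\|d_\psi\|+\|\ell_\alpha-\ell\|.\tag{4.11}
$$

The last norm is that of the Horndeski functions on a fixed compact subset of $\Omega$.

*Step 4: the gauge condition.* Take the divergence of the first equation in (4.6). The Bianchi identity, matter conservation and (2.3) leave

$$
0=\nabla_\mu\left(\hat F(\partial)^TH\right)^{\mu\nu}=\tfrac12\hat g^{\rho\sigma}\partial_\rho\partial_\sigma H_\nu+(\text{terms linear in }\partial H).
$$

Initially $H=0$. The constraints then reduce the $0\nu$ components of (4.6) to $\partial_tH_\nu=0$. This linear wave system propagates at speed $c$, so (4.3) implies $H=0$ on a neighbourhood of $\bar\Sigma$ for $0\le t\le t_*$. The full field equations therefore hold on all of $\mathcal C$.

### 4.4 Einstein gravity limit

On the solutions just constructed, the exact metric equation gives

$$
\epsilon^{-1}\left(T^{\mu\nu}-\kappa G^{\mu\nu}-\Lambda g^{\mu\nu}\right)\to\mathcal G^{\mu\nu}[\ell](g_0,\psi_0).\tag{4.12}
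$$

The bracket is a locally Lipschitz function of $(g,w)\in C^2\times C^0$, and it vanishes on Einstein solutions. Equation (4.12) thus bounds the distance to any such solution from below. Including the construction of data in appendix B, we arrive at our main result.

**Theorem 2.** *Let $L_\alpha$ have the form (4.1). Let $(g_0,w_0,\psi_0)$ be a smooth solution of the limit equations (4.2) near $\mathcal C$ that satisfies (H).*

*(a) Take any family of data near $\bar\Sigma$ that satisfy the Horndeski constraints and converge smoothly to the data of this solution. For all large $\alpha$, the full Horndeski equations have smooth solutions on $\mathcal C$ with these data. They converge smoothly to $(g_0,w_0,\psi_0)$ and obey (4.10) and (4.11).*

*(b) Such data exist, with $\|d\|\lesssim\epsilon$, for any prescribed scalar data converging to those of $\psi_0$. For them, $g-g_0=O(\epsilon)$ in every $C^m(\mathcal C)$.*

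*(c) Suppose that $\mathcal G^{\mu\nu}[\ell](g_0,\psi_0)$ is nonzero somewhere in $\mathcal C$. Then this rate is optimal: the $C^2\times C^0$ distance from $(g,w)$ to every solution of Einstein's equations with constants $\kappa,\Lambda$ is at least a positive constant times $\epsilon$.*

If the constants depend on $\alpha$, as in (3.6), we use $\kappa_\alpha$ and $\Lambda_\alpha$ in $\mathcal R$. The proof is unchanged, except that $|\kappa_\alpha-\kappa|+|\Lambda_\alpha-\Lambda|$ is added to $\epsilon$ in the upper bounds.

Within the domain of dependence of the data, the small solution of (4.8) does not depend on the cutoff. This follows from local uniqueness for linear symmetrisable systems [21], applied to the difference of two solutions of (A.1).

### 4.5 Examples

**Cubic galileon.** For the model (3.7) with a static perfect fluid, the limit equation and effective metric are

$$
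(\Box\psi)^2-\psi_{\mu\nu}\psi^{\mu\nu}=4(\rho-3p)+\tfrac12(\rho-p)\psi_\mu\psi^\mu,\qquad Z^{\mu\nu}=\tfrac12\left(\psi^{\mu\nu}-\Box\psi\,g^{\mu\nu}\right).
$$

For a static field, the Hessian has real eigenvalues $\lambda_a$, with $\partial_t$ as an eigenvector. Where $\rho>3p\ge0$, the equation gives $(\Box\psi)^2>\sum_a\lambda_a^2$. On the branch $\Box\psi<0$, every $\lambda_a-\Box\psi$ is therefore positive. So (H) holds for every static solution on this branch, whatever its shape.

For a spherical star, write $ds^2=-e^{2\nu}dt^2+dl^2+r^2d\Omega^2$ and let a prime denote $d/dl$. The equation integrates to

$$
\psi_0'=-2\left[\frac{\int_0^l(\rho-3p)\,e^\nu r^2\,dl}{(e^\nu r^2)'}\right]^{1/2}.
$$

If $\rho>3p\geq0$ inside the star, this field is smooth at the centre and lies on the required branch.

In the Schwarzschild exterior put $a=\nu'>0$ and $b=r'/r>0$. The equation gives $\psi_0''/\psi_0'=-b(2a+b)/(a+2b)$. The temporal, radial and angular values of $(\Box\psi_0-\lambda_a)/\psi_0'$ are then

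$$
\frac{3b^2}{a+2b},\qquad a+2b,\qquad \frac{a^2+ab+b^2}{a+2b}.
$$

All are positive, so (H) holds there too. Theorem 2 thus applies in the interior and in the exterior, with no expansion in the compactness of the star.

Normalise $\psi_0=0$ at the centre. There the time component of $\mathcal G[\ell]$ in an orthonormal frame is $-\Box\psi_0>0$. The solutions of Theorem 2(b) therefore differ from GR by exactly order $\alpha^{-1/2}$, which is the order found formally in [9].

**k-mouflage.** For $G_4=\phi$ and $G_2=X-\alpha(-X)^n$ with $n>1$, we have $\epsilon=\alpha^{-1/(2n-1)}$ and $\ell=\psi R-(-Y)^n$. Then

$$
Z^{\mu\nu}=n(-Y)^{n-1}\left[g^{\mu\nu}+2(n-1)\frac{\psi^\mu\psi^\nu}{\psi_\rho\psi^\rho}\right].
$$

Every static solution satisfies (H) wherever $\nabla\psi_0\neq0$.

**Quartic galileon.** For $G_4=\phi+\alpha X^2$, we have $\epsilon=\alpha^{-1/3}$. On flat space, $\mathcal D[\ell]$ is $12$ times the third elementary symmetric polynomial of the $\lambda_a$. A quadratic $\psi_0$ with diagonal Hessian and eigenvalues $(1,1,1,-\frac13)$ solves this equation and gives $Z^\mu{}_\nu=\mathrm{diag}(4,4,4,36)$. So (H) is also realised outside the luminal class.

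**A limit without hyperbolicity.** It is not enough that each limit equation be hyperbolic separately. Suppose that $g_0(\xi)=Z(\xi)=0$ at $\tau=\tau_0$, and let $m_a=e_a\cdot P_{g\psi}(\xi)$. Take $\ell_\alpha=\ell$ and evaluate (4.9) on the limit solution.

Restrict $P_\star$ to a complement of the gauge directions. At $\eta=0$ and $\tau=\tau_0$ its kernel is spanned by $e_1$, $e_2$ and the scalar. Eliminating the other four components leaves

$$
\begin{pmatrix}\frac\kappa2\,\partial_\tau g_0\,\delta\tau\,\mathbb 1_2&\eta m\\ \eta m^T&\partial_\tau Z\,\delta\tau\end{pmatrix}+O(\eta^2+|\delta\tau|^2),\qquad \delta\tau=\tau-\tau_0 .
$$

If $m\ne0$ and $\partial_\tau g_0\,\partial_\tau Z<0$, Rouché's theorem gives the non-real roots

$$
\delta\tau=\pm\left[\frac{2\epsilon\,|m|^2}{\kappa\,\partial_\tau g_0\,\partial_\tau Z}\right]^{1/2}+o(\sqrt\epsilon).
$$

These roots are independent of the gauge. An example is $\ell=-Y+\psi\,\mathcal L_{GB}$ on a Schwarzschild background, where the Gauss–Bonnet coupling corresponds to $G_5=-4\ln|Y|$ [3]. Its limiting scalar equation is a linear wave equation, with $Z=-g_0$. Yet $m_a\propto R^{\mu\rho\nu\sigma}\xi_\rho\xi_\sigma(e_a)_{\mu\nu}$ is nonzero away from the principal null directions. The full symbol on this background is therefore non-hyperbolic for every small $\epsilon>0$.

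## 5 Conclusion

Four combinations of the Horndeski functions decide whether a family of theories has an Einstein gravity limit. The criterion is necessary and sufficient, allows arbitrary smooth functions, and accounts for all cancellations. For power laws it reduces to the inequalities (3.5), which also identify the limiting scalar equation and the size $\epsilon$ of the first correction.

Under condition (H), the limit is attained by exact solutions, with strong gravitational fields and dominant scalar self-interactions. To apply this to a model, one needs only a solution of the limit equations and the signs of its effective metric.

Theorem 2 concerns bounded regions and finite times. It does not determine which solution is selected by boundary conditions beyond the screening radius. It also excludes points where the fluid or scalar equation degenerates, such as a stellar surface. Chameleon limits have $Z=0$ and are covered by Theorem 1 only. Matching the solutions constructed here to an unscreened exterior is a natural next step.

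## A Stability estimate

We prove Lemma 2 using the standard theory of symmetrisable hyperbolic systems [22], in the following form. Consider

$$
\partial_tU=\mathcal A^i(t,x,U)\,\partial_iU+\mathcal B(t,x,U)
$$

on $\mathbb T^3$, and suppose that $\mathcal A^ik_i$ has a smooth positive symmetriser for $|\mathbf k|=1$ and small $U$. Let $s\geq4$. Small smooth data then give a unique smooth solution, which continues as long as $\|U\|_{H^s}$ stays below a fixed small bound. Meanwhile an energy $E_s$, equivalent to $\|U\|_{H^s}^2$, obeys

$$
\dot E_s\le C_s\left(E_s+\|\mathcal B(t,\cdot,0)\|_{H^s}^2\right).
$$

The constants depend only on a lower bound for the symmetriser and on finitely many derivatives of it and of the coefficients.

Since $A$ is invertible, the implicit function theorem solves $\mathcal F_\alpha=0$ for $\partial_t^2u$ in a neighbourhood of zero that is independent of large $\alpha$. Introduce $W=(u,u_0,u_i,v)$, with $\partial_tu=u_0$ and $\partial_tu_i=\partial_iu_0$. These equations preserve $u_i=\partial_iu$. We obtain a first-order system

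$$
\partial_tW=\Phi(t,x,W,\partial_iW),\qquad \|\Phi(\cdot,\cdot,0,0)\|\lesssim\|r_\alpha\| .
$$

Let $\mathcal A^i=\partial\Phi/\partial(\partial_iW)$. The symbol $\mathcal A^ik_i$ does not couple $v$ to the other variables, and $a_\alpha^0$ symmetrises its matter block.

The range of the other block lies in the subspace $\{u=0,\ u_i=k_iy\}$, on which it acts as $M$ on $(y,u_0)$. Since $M$ is invertible, this subspace and the kernel are smooth complements. Lemma 1 therefore supplies a symmetriser, with bounds uniform in $\alpha$.

To make the system quasilinear, introduce $U=(W,W_j)$ and solve

$$
\begin{aligned}
\partial_tW&=\Phi+\mathcal A^i(\partial_iW-W_i),\\
\partial_tW_j&=\mathcal A^i\partial_iW_j+\Phi_WW_j+\Phi_{x^j},
\end{aligned}\tag{A.1}
$$

with all coefficients evaluated at $(W,W_i)$. Its principal part consists of copies of $\mathcal A^i\partial_i$, so it is symmetrisable. The differences $c_j=W_j-\partial_jW$ satisfy

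$$
\partial_tc_j=\mathcal A^i\partial_ic_j+\Phi_Wc_j+(\partial_j\mathcal A^i)c_i .
$$

They vanish if they vanish initially, so (A.1) is equivalent to the original system.

Gronwall's inequality now bounds $\|U\|_{H^s}$ by a constant times the norms of the data and the residual, with a constant independent of $\alpha$. These norms tend to zero. For large $\alpha$ the smallness bound is therefore never reached, and the solution extends to $t_*$. This holds for each $s$. Sobolev embedding controls the spatial derivatives, and the equations control the time derivatives. This proves Lemma 2.

## B Initial data

We prove Theorem 2(b) by perturbing the Einstein constraints. A related construction for weakly coupled, asymptotically flat data appears in [23].

Equation (2.4) with $\xi=dt$ shows that $\mathcal G^{0\nu}$ contains no second time derivatives. The coordinate change $x^\mu\to x^\mu+\frac12t^2\zeta^\mu(x)$ alters $\partial_tg_{0\mu}$ arbitrarily, but it preserves the data and all tensor components at $t=0$. Hence the constraints depend only on the data.

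Prescribe the scalar data and set $w=w_0$. Let $(\gamma_0,K_0)$ be the data of $g_0$, with covariant derivative $D_i$ and Laplacian $\Delta$. On $\Sigma_4$ put

$$
\gamma_{ij}=(1+f)\gamma_{0ij},\qquad K_{ij}=K_{0ij}+D_iV_j+D_jV_i-\tfrac12\gamma_{0ij}D^kV_k .
$$

The constraints become four second-order equations for $y=(f,V)$. At $\epsilon=0$ they are solved by $y=0$. There the principal parts of the linearised Hamiltonian and momentum constraints are proportional to $\Delta f$ and $\Delta V_j$. After normalisation, the equations read

$$
\mathcal Ly+\mathcal E(y)+\epsilon\,\mathcal E_\alpha(y)=0.\tag{B.1}
$$

Here $\mathcal L$ is $\Delta$ plus lower-order terms, $\mathcal E$ vanishes to second order at $y=0$, and the coefficient functions of $\mathcal E_\alpha$ are uniformly bounded with all derivatives.

With no boundary condition imposed, $\mathcal L:C^{2,1/2}(\bar\Sigma_4)\to C^{0,1/2}(\bar\Sigma_4)$ is onto. To see this, note that its Dirichlet problem is Fredholm, with a cokernel consisting of smooth solutions of $\mathcal L^*y^*=0$ that vanish on the boundary. Suppose that such a $y^*$ also annihilates $\mathcal Ly$ for arbitrary boundary values of $y$. Green's formula then shows that its normal derivative vanishes on the boundary.

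The extension of $y^*$ by zero is thus a solution on a larger domain. Aronszajn's theorem [24] states that a solution of $|\Delta y^*|\le C(|y^*|+|Dy^*|)$ which vanishes on an open set vanishes on the whole connected component. Hence $y^*=0$.

Finitely many choices of boundary values therefore remove the cokernel, and $\mathcal L$ has a bounded right inverse. The contraction principle gives a solution of (B.1) with $\|y\|_{C^{2,1/2}}=O(\epsilon)$.

Near this solution the system is uniformly elliptic. Interior Schauder estimates [25], applied to difference quotients, bound all derivatives of $y$ on compact subsets of $\Sigma_4$, uniformly in $\alpha$. By the mean value theorem, (B.1) is then a linear elliptic system for $y$ with uniformly smooth coefficients and source $-\epsilon\,\mathcal E_\alpha(0)$. The same estimates give $y=O(\epsilon)$ in every $C^m(\bar\Sigma_3)$. Thus $\|d\|\lesssim\epsilon$, as claimed.
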